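\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\Sub}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Strict critical subsolutions by time averaging]
{Strict critical subsolutions\\ in the stationary ergodic setting\\ by time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Davini and Siconolfi on continuous convex stationary ergodic Hamiltonians. There are admissible critical subsolutions that are strict outside the random Aubry set, and every weakly strict one is a uniform limit of strict ones with the same values on that set. The approximating function is the time average of the Lax--Oleinik evolution. The same average leads to the construction of the Aubry set. We also recover the density of strict subsolutions and, for Tonelli Hamiltonians, the $C^{1,1}$ version of these results.
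\end{abstract}

\maketitle

\section{Introduction}

Let $H(x,p,\omega)$ be a continuous Hamiltonian on $\R^N\times\R^N$, convex and superlinear in $p$, and stationary under an ergodic action of $\R^N$ on a probability space $\Omega$. A random Lipschitz function is called admissible if its increments are stationary and have mean zero. The critical value is the lowest level $a$ at which $H(x,Dv,\omega)=a$ has an admissible subsolution. We normalize it to be $0$.

At this level one asks where the inequality $H(x,Dv,\omega)\le0$ can be made strict. On a compact manifold this is possible exactly outside the Aubry set, as shown by Fathi and Siconolfi \cite{FS04,FS05}. For Tonelli Hamiltonians, Bernard \cite{Be07} obtained strict subsolutions of class $C^{1,1}$ by composing the two Lax--Oleinik semigroups in the manner of Lasry and Lions \cite{LL}. His result was carried over to noncompact manifolds in \cite{FFR}.

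In a random medium one cannot work near one point at a time, since every modification must be measurable and stationary. Davini and Siconolfi introduced a random Aubry set in \cite{DS12}. In \cite{DS16} they proved that it is always well defined and that some admissible critical subsolution is strict outside it. Their main theorem says more: any weakly strict subsolution can be made strict by a uniformly small change that vanishes on the Aubry set. In the Tonelli case the outcome can be taken of class $C^{1,1}$.

Their argument starts from the fact that the Lax--Oleinik semigroup $T_t$ fixes a weakly strict subsolution $w$ on the Aubry set and raises it elsewhere. We take this idea from them. To deduce strictness, they show that $t\mapsto T_tw(x)$ is strictly increasing on an initial interval. They then use semiconcavity in time \cite{DZ} and Clarke's calculus to find times at which $\partial_tT_tw$ is bounded away from zero near $x$, and sum over a dense set of times. This needs strict convexity of $H$, and a sup-convolution in time is added to reach the general case.

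The point of this note is that no good time has to be found. For every subsolution $w$,
\begin{equation}\label{eq:key}
\overline w_t:=\frac1t\int_0^tT_sw\dd s
\qquad\text{satisfies}\qquad
H(x,D\overline w_t,\omega)\le-\frac{T_tw-w}{t}\quad\text{a.e.}
\end{equation}
The right-hand side is continuous and stationary, so $\overline w_t$ is strict wherever $T_tw>w$. The proof takes a few lines and does not require strict convexity, see Proposition \ref{prop:average}. Inequality \eqref{eq:key} is a one-sided version of the classical identity $G\int_0^te^{sG}w\dd s=e^{tG}w-w$ for linear semigroups \cite[Chapter 1]{Pa}. We are not aware of an earlier use of it for the present purpose.

The same inequality yields the Aubry set. Consider the continuous stationary functions $f\ge0$ for which $H\le-f$ has an admissible subsolution. (Strictness is described by such a function also in \cite{Be07}.) Countable convex combinations, as in \cite{FS04}, and the classical exhaustion argument of measure theory \cite{HS} give one whose zero set is smallest. By \eqref{eq:key}, the semigroup fixes every admissible subsolution on this set, and it follows quickly that this is the Aubry set. We need neither the deterministic Aubry set, nor calibrated curves, nor the separability of $\Omega$ assumed in \cite{DS16}.

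For Tonelli Hamiltonians we use Bernard's regularization, as in \cite{DS16}. We prove its regularity by taking the midpoint of two minimizers, in place of the method of characteristics. This rests on the convexity of the action for short times; closely related estimates appear in \cite{Be12} and \cite[Appendix B]{CC}. Strictness is retained thanks to the finite speed of propagation, so the flow invariance of the lifted Aubry set is not needed.

Section \ref{sec:basic} fixes the setting and proves the standard properties of the semigroup that we use. Section \ref{sec:cont} treats continuous Hamiltonians, and Section \ref{sec:ton} Tonelli ones. Theorems \ref{thm:aubry}, \ref{thm:main} and \ref{thm:ton} below contain, respectively, Theorems 3.4, 3.16 and 4.7 of \cite{DS16}, in the numbering of the arXiv version of May 2012.

\section{Basic material}\label{sec:basic}

\subsection{Notation}
We write $B_r(x)$ for the open ball of center $x$ and radius $r$. A \emph{curve} is a Lipschitz map $\gamma:[0,t]\to\R^N$ with $t>0$. A function $\psi$ \emph{touches $u$ from below} at $x$ if $\psi(x)=u(x)$ and $\psi\le u$ near $x$. If it is also $C^1$ near $x$, it is a \emph{subtangent} to $u$ at $x$.

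\subsection{Stationary ergodic setting}
Let $(\tau_z)_{z\in\R^N}$ be a jointly measurable, measure preserving, ergodic action of $\R^N$ on a probability space $(\Omega,\mathcal F,\PP)$. A \emph{random function} $v(x,\omega)$ is continuous in $x$ and measurable in $\omega$; equivalently, it is a random variable in $C(\R^N)$. We call it \emph{Lipschitz} if it is so in $x$ with a constant independent of $\omega$.

A random function is \emph{stationary} if, for each $z$, we have $v(\cdot+z,\omega)=v(\cdot,\tau_z\omega)$ almost surely (a.s.). It has \emph{stationary increments} if this holds up to an additive constant depending on $z$ and $\omega$. A Lipschitz random function is \emph{admissible} if it has stationary increments and
\[
\EE\big(v(x,\cdot)-v(0,\cdot)\big)=0\qquad\text{for all }x\in\R^N.
\]
By Fubini's theorem, this is the usual requirement that $Dv$ have mean zero.

\begin{lemma}\label{lem:stat}
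A stationary Lipschitz random function $f$ is admissible.
\end{lemma}

\begin{proof}
The truncations $f_k=\max\{-k,\min\{f,k\}\}$ are bounded and stationary, so $\EE(f_k(x,\cdot)-f_k(0,\cdot))=0$. They are equi-Lipschitz, and we let $k\to\infty$ by dominated convergence.
\end{proof}

A \emph{closed random set} is a family of closed sets $C(\omega)\subseteq\R^N$ such that $\{\omega:C(\omega)\cap K\ne\emptyset\}\in\mathcal F$ for every compact $K$. In particular $\operatorname{dist}(y,C(\cdot))$ is measurable for each $y$. The set is \emph{stationary} if, for each $z$, $C(\tau_z\omega)=C(\omega)-z$ a.s. By ergodicity it is then a.s.\ empty or a.s.\ nonempty.

\subsection{Stochastic Hamilton--Jacobi equations}
The standing assumptions are those of \cite{DS16}:
\begin{itemize}
\item[(H1)] $\omega\mapsto H(\cdot,\cdot,\omega)$ is a random variable in $C(\R^N\times\R^N)$;
\item[(H2)] $H$ is convex in $p$;
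\item[(H3)] $\alpha(|p|)\le H(x,p,\omega)\le\beta(|p|)$ for two superlinear functions $\alpha,\beta$;
\item[(H4)] $H(x+z,p,\omega)=H(x,p,\tau_z\omega)$ for all $x,z,p,\omega$.
\end{itemize}
We omit $\omega$ from the notation when it is fixed.

The \emph{critical value} $c$ is the infimum of those $a$ for which some admissible $v$ satisfies, almost surely, $H(x,Dv,\omega)\le a$ a.e.\ in $\R^N$. This infimum is attained \cite{LS,DS11}. Subtracting a constant from $H$, we assume $c=0$. The constants
\begin{gather*}
\kappa=\sup\{|p|:H(x,p,\omega)\le0\text{ for some }x,\omega\},\\
M=-\inf H\ge0,\qquad R=M+\beta(\kappa+1)>0
\end{gather*}
are finite by (H2) and (H3).

For fixed $\omega$, a \emph{subsolution} is a Lipschitz function $u$ with $H(x,Du)\le0$ a.e.\ in $\R^N$. It is necessarily $\kappa$-Lipschitz. It is a \emph{solution} if, moreover, $H(x,D\psi(x))\ge0$ for every $x$ and every subtangent $\psi$ to $u$ at $x$. Since $H$ is convex, these are the usual viscosity notions \cite{BCD}.

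Let $\Sub$ be the set of admissible random functions that are $\kappa$-Lipschitz for every $\omega$ and are subsolutions a.s. As recalled above, $\Sub\ne\emptyset$.

Suppose that $v_n\in\Sub$, $a_n\ge0$, $\sum a_n=1$, and that $v=\sum a_nv_n$ converges at $x=0$ for every $\omega$. Then the series converges locally uniformly, $v$ is admissible by dominated convergence, and $Dv=\sum a_nDv_n$ a.e. By convexity,
\begin{equation}\label{eq:convex}
H(x,Dv,\omega)\le\sum_na_nH(x,Dv_n,\omega)\quad\text{a.e.},
\qquad\text{and so } v\in\Sub.
\end{equation}

The Lagrangian and the action of a curve $\gamma:[0,t]\to\R^N$ are
\[
L(x,q,\omega)=\max_p\big\{\langle p,q\rangle-H(x,p,\omega)\big\},
\qquad
\LL(\gamma)=\int_0^tL(\gamma,\dot\gamma,\omega)\dd s.
\]
The function $L$ is continuous in $(x,q)$, measurable in $\omega$, and bounded when $q$ is bounded. Its definition gives
\begin{equation}\label{eq:L}
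L(x,0,\omega)\le M,\qquad L(x,q,\omega)\ge(\kappa+1)|q|-\beta(\kappa+1).
\end{equation}

\begin{lemma}\label{lem:dom}
Fix $\omega$. Let $u$ be locally Lipschitz in an open set $U$, with $H(x,Du)\le-\delta$ a.e.\ in $U$ for some $\delta\ge0$.
\begin{itemize}
\item[(i)] For every curve $\gamma:[0,t]\to U$, we have $u(\gamma(0))+\LL(\gamma)\ge u(\gamma(t))+\delta t$.
\item[(ii)] If $\delta>0$, then $u$ does not touch any solution from below in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_k$ be standard mollifications of $u$. By Jensen's inequality and the continuity of $H$, we have $H(x,Du_k)\le-\delta+o(1)$ locally uniformly in $U$. For (i), integrate $\langle Du_k(\gamma),\dot\gamma\rangle\le L(\gamma,\dot\gamma)+H(\gamma,Du_k(\gamma))$ and let $k\to\infty$.

For (ii), suppose that $u$ touches a solution $v$ from below at $x$. Then $v-u_k+|\cdot-x|^2$ has local minimum points $x_k\to x$, and so
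\[
H\big(x_k,Du_k(x_k)-2(x_k-x)\big)\ge0.
\]
The vectors $Du_k(x_k)$ are bounded, and in the limit $-\delta\ge0$.
\end{proof}

\subsection{Lax--Oleinik semigroup and Lax formula}
Fix $\omega$. For a function $u:\R^N\to\R$, set $T_0u=u$ and, for $t>0$,
\begin{equation}\label{eq:T}
T_tu(x)=\inf\big\{u(\gamma(0))+\LL(\gamma)\ :\ \gamma:[0,t]\to\R^N,\ \gamma(t)=x\big\}.
\end{equation}
These operators preserve order and commute with the addition of constants. Cutting and concatenating curves gives $T_{t+h}=T_tT_h$.

\begin{lemma}\label{lem:diff}
If $T_hu\ge u$ for all $h>0$, then $u$ is a subsolution. Moreover, at every point $x$ where $u$ is differentiable,
\[
H(x,Du(x))\le-\limsup_{h\to0^+}\frac{T_hu(x)-u(x)}{h}.
\]
\end{lemma}

\begin{proof}
The segment that reaches $x$ with velocity $q$ gives
\[
0\le T_hu(x)-u(x)\le u(x-hq)-u(x)+\int_0^hL(x-sq,q)\dd s.
\]
Taking $|q|=1$ shows that $u$ is Lipschitz. At a point of differentiability, divide by $h$. The upper limit in the statement is nonnegative and at most $L(x,q)-\langle Du(x),q\rangle$. The infimum of the latter over $q$ is $-H(x,Du(x))$.
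\end{proof}

\begin{lemma}\label{lem:T}
Let $w$ be a subsolution.
\begin{itemize}
\item[(i)] $0\le T_{t+h}w-T_tw\le Mh$ for all $t,h\ge0$, and $T_tw$ is a subsolution.
\item[(ii)] The infimum defining $T_tw(x)$ can be restricted to curves of length at most $Rt$. Any minimizer obeys this bound.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:dom}(i) and constant curves give $w\le T_hw\le w+Mh$. Applying $T_t$ and then Lemma \ref{lem:diff}, we get (i). If $\gamma:[0,t]\to\R^N$ ends at $x$ and has length $\ell>Rt$, then \eqref{eq:L} gives
\[
w(\gamma(0))+\LL(\gamma)\ge w(x)+\ell-\beta(\kappa+1)\,t>w(x)+Mt.
\]
So $\gamma$ does worse than the constant curve, which proves (ii).
\end{proof}

Suppose that a subsolution exists for the given $\omega$, as is the case a.s. Let $S(y,x)$ be the infimum of $\LL(\gamma)$ over all curves from $y$ to $x$, of any duration. By Lemma \ref{lem:dom}(i),
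\begin{equation}\label{eq:S}
u(x)-u(y)\le S(y,x)\qquad\text{for every subsolution }u.
\end{equation}
Short constant curves then give $S(y,y)=0$. By concatenation $T_hS(y,\cdot)\ge S(y,\cdot)$, so $S(y,\cdot)$ is the largest subsolution vanishing at $y$. The critical semidistance used in \cite{DS16} has the same property \cite{FS05}, and therefore equals $S$. Being the maximum of the left-hand sides in \eqref{eq:S}, $S$ is $\kappa$-Lipschitz in each variable.

The \emph{Lax extension} of a subsolution $w$ from a nonempty closed set $C$ is
\[
w^C(x)=\inf\{w(y)+S(y,x):y\in C\}.
\]
By \eqref{eq:S} we have $w^C\ge w$, with equality on $C$. Concatenation gives $T_hw^C\ge w^C$, so $w^C$ is a subsolution. By \eqref{eq:S} again,
\begin{equation}\label{eq:max}
w^C\text{ is the largest subsolution that equals $w$ on $C$.}
\end{equation}

For $w\in\Sub$ and a random set $C$, we apply these constructions for each $\omega$ outside a null set, chosen so that $w(\cdot,\omega)$ is a subsolution and, in the case of $w^C$, so that $C(\omega)\neq\emptyset$. On the null set we leave $w$ unchanged.

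\begin{lemma}\label{lem:random}
Let $w\in\Sub$, let $t>0$, and let $C$ be an a.s.\ nonempty stationary closed random set. Each of the functions
\[
T_tw,\qquad \overline w_t=\frac1t\int_0^tT_sw\dd s,\qquad w^C
\]
belongs to $\Sub$ and differs from $w$ by a stationary function.
\end{lemma}

\begin{proof}
All three are $\kappa$-Lipschitz and are subsolutions a.s.; for $\overline w_t$ this follows from convexity.

Since $L$ is continuous, the infima defining $T_tw(x)$ and $S(y,x)$ can be taken over polygonal curves whose vertices and times, other than the prescribed ones, are rational. Hence they are measurable in $\omega$. So is $\overline w_t(x)$, as a limit of Riemann sums. Since $w+S(\cdot,x)$ is $2\kappa$-Lipschitz,
\[
w^C(x)=\inf_{y\in\Q^N}\big\{w(y)+S(y,x)+2\kappa\operatorname{dist}(y,C)\big\},
\]
and this is measurable too.

The three constructions commute with adding a constant to $w$, and with translating $H$, $w$ and $C$ together. The differences with $w$ are therefore stationary, and Lemma \ref{lem:stat} gives admissibility.
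\end{proof}

\section{Continuous Hamiltonians}\label{sec:cont}

Only (H1)--(H4) are assumed in this section. We first construct the Aubry set together with one strict subsolution, and then prove the approximation theorem.

\subsection{Time averages and the Aubry set}
We use the definitions of \cite{DS12,DS16}.

\begin{definition}\label{def:aubry}
An a.s.\ nonempty stationary closed random set $C$ has the \emph{extension property} if, for every $w\in\Sub$, the function $w^C$ is a.s.\ a solution. The \emph{random Aubry set} $\A$ is a set with this property that a.s.\ contains any other such set. If no set has the property, $\A$ is empty.
\end{definition}

\begin{definition}
A function $v\in\Sub$ is \emph{strict} if, almost surely, each bounded open set $U$ with $\overline U\cap\A(\omega)=\emptyset$ admits a $\delta>0$ such that $H(x,Dv,\omega)\le-\delta$ a.e.\ in $U$. It is \emph{weakly strict} if, almost surely,
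\begin{equation}\label{eq:weak}
v(x,\omega)-v(y,\omega)<S(y,x,\omega)\qquad\text{for all distinct }x,y\notin\A(\omega).
\end{equation}
\end{definition}

Uniqueness of $\A$, up to an event of probability zero, is clear. Its existence is part of the next statement.

\begin{theorem}\label{thm:aubry}
The random Aubry set exists, and $\Sub$ contains a strict subsolution. Every strict subsolution is weakly strict.
\end{theorem}

Let $f$ be a stationary random function with $0\le f\le M$. We say that $v\in\Sub$ \emph{has margin} $f$ if, almost surely,
\[
H(x,Dv(x,\omega),\omega)\le-f(x,\omega)\qquad\text{for a.e. }x\in\R^N.
\]
We call $f$ \emph{a margin} if this holds for some $v\in\Sub$. Since $\Sub\ne\emptyset$, the zero function is a margin. The next proposition is the heart of the paper.

\begin{prop}\label{prop:average}
For every $w\in\Sub$ and $t>0$, the average $\overline w_t$ has margin $(T_tw-w)/t$.
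\end{prop}

\begin{proof}
By Lemmas \ref{lem:T} and \ref{lem:random}, $\overline w_t\in\Sub$, and $(T_tw-w)/t$ is stationary with values in $[0,M]$. Fix $\omega$ outside the null set attached to $w$. An infimum of averages is at least the average of the infima, so for $h>0$
\[
T_h\overline w_t\ \ge\ \frac1t\int_0^tT_{h+s}w\dd s
\ =\ \overline w_t+\frac1t\int_0^h\big(T_{t+s}w-T_sw\big)\dd s.
\]
The last integrand is nonnegative and tends to $T_tw-w$ as $s\to0$. Lemma \ref{lem:diff} now gives $H(x,D\overline w_t)\le-(T_tw-w)/t$ a.e.
\end{proof}

\begin{lemma}\label{lem:exh}
There is a margin $f_*$ such that every margin $f$ satisfies
\[
\{f(\cdot,\omega)>0\}\subseteq\{f_*(\cdot,\omega)>0\}\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $(K_j)_{j\ge1}$ list the closed balls with rational center and positive rational radius. For a margin $f$, put
\[
E_j(f)=\{\omega:\min_{K_j}f(\cdot,\omega)>0\},\qquad
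\Phi(f)=\sum_{j\ge1}2^{-j}\,\PP(E_j(f))\le1.
\]
Choose margins $f_n$ with $\Phi(f_n)\to\sup\Phi$. Let $v_n\in\Sub$ have margin $f_n$, and normalize it by $v_n(0,\cdot)=0$. By \eqref{eq:convex}, $\sum_{n\ge1}2^{-n}v_n$ has margin $f_*=\sum_{n\ge1}2^{-n}f_n$. Since $E_j(f_*)\supseteq E_j(f_n)$ for all $j$ and $n$, the margin $f_*$ maximizes $\Phi$.

If $f$ is any margin, so is $g=(f+f_*)/2$, and $E_j(g)\supseteq E_j(f)\cup E_j(f_*)$. As $\Phi(g)\le\Phi(f_*)$, the event $E_j(f)\setminus E_j(f_*)$ is null for every $j$. The claim follows, because the open set $\{f(\cdot,\omega)>0\}$ is a union of balls $K_j$.
\end{proof}

We fix such an $f_*$ and a function $v_*\in\Sub$ with margin $f_*$, and we set
\[
Z(\omega)=\{x\in\R^N:f_*(x,\omega)=0\}.
\]
This is a stationary closed random set, since it meets a nonempty compact set $K$ exactly when $\min_Kf_*=0$. By Lemma \ref{lem:exh}, every margin vanishes on $Z$ a.s. Proposition \ref{prop:average} thus gives, for every $w\in\Sub$ and $t>0$,
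\begin{equation}\label{eq:fixed}
T_tw(\cdot,\omega)=w(\cdot,\omega)\quad\text{on }Z(\omega),\qquad\text{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:aubry}]
We show that $Z$ is the Aubry set.

\smallskip
\emph{Step 1: any set $C$ with the extension property is a.s.\ contained in $Z$.}
Almost surely, $v_*$ touches the solution $v_*^C$ from below at every point of $C$. By Lemma \ref{lem:dom}(ii) and the continuity of $f_*$, we must have $f_*=0$ at these points.

\smallskip
\emph{Step 2: if $Z$ is a.s.\ nonempty, it has the extension property.}
Let $w\in\Sub$ and $u=w^Z$. Then $u\in\Sub$, so for almost every $\omega$ we have both \eqref{eq:max} and $T_1u=u$ on $Z$. Fix such an $\omega$, and suppose that a subtangent $\psi$ to $u$ at some point $x$ has $H(x,D\psi(x))<0$. After subtracting $|\cdot-x|^2$ from $\psi$, we find $r,\delta>0$ such that
\[
H(\cdot,D\psi)\le-\delta\ \text{ on }\overline{B_r(x)},\qquad
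\psi<u\ \text{ on }\overline{B_r(x)}\setminus\{x\}.
\]

If $x\in Z$, take $t\in(0,1]$ with $Rt<r$. Let $\gamma:[0,t]\to\R^N$ end at $x$ and have length at most $Rt$. Lemma \ref{lem:dom}(i) gives
\[
u(\gamma(0))+\LL(\gamma)\ge\psi(\gamma(0))+\LL(\gamma)\ge u(x)+\delta t.
\]
By Lemma \ref{lem:T}, $T_1u(x)\ge T_tu(x)>u(x)$, a contradiction.

If $x\notin Z$, we use Perron's argument. Shrink $r$ so that $B_r(x)$ misses $Z$, and take $\eta>0$ with $\psi+\eta<u$ on $\partial B_r(x)$. Replacing $u$ by $\max\{u,\psi+\eta\}$ in $B_r(x)$ gives a subsolution that equals $w$ on $Z$ and exceeds $u$ at $x$. This contradicts \eqref{eq:max}.

\smallskip
\emph{Step 3: conclusion.}
If $Z$ is a.s.\ nonempty, Steps 1 and 2 show that it is the Aubry set. Otherwise $Z$ is a.s.\ empty, and by Step 1 no set has the extension property. In both cases $\A=Z$. Since $f_*$ is continuous and positive outside $Z$, the subsolution $v_*$ is strict.

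Finally, let $v$ be strict, and fix $\omega$ in the corresponding event of probability one. Given $x\notin\A$ and $y\ne x$, take a ball around $x$ that omits $y$ and on which $H(\cdot,Dv)\le-\delta<0$ a.e. Let $\chi$ be smooth and compactly supported in this ball, with $\chi(x)=1$. For small $\eta>0$ the function $v+\eta\chi$ is a subsolution, so \eqref{eq:S} gives $v(x)-v(y)+\eta\le S(y,x)$.
\end{proof}

\subsection{Approximation by strict subsolutions}
From now on $\A=Z$. We come to the main theorem.

\begin{theorem}\label{thm:main}
Assume (H1)--(H4). Then $\Sub$ contains a strict subsolution. Moreover, given a weakly strict $w\in\Sub$ and $\eps>0$, there is a strict $w_\eps\in\Sub$ such that
\begin{itemize}
\item[(i)] $\|w_\eps(\cdot,\omega)-w(\cdot,\omega)\|_\infty<\eps$ for every $\omega\in\Omega$;
\item[(ii)] $w_\eps(\cdot,\omega)=w(\cdot,\omega)$ on $\A(\omega)$, almost surely.
\end{itemize}
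One can take $w_\eps=\overline w_t$ for any $t>0$ with $Mt<\eps$.
\end{theorem}

\begin{cor}\label{cor:dense}
The strict subsolutions are dense in $\Sub$ for convergence in probability of random variables in $C(\R^N)$, that is, for the Ky Fan metric.
\end{cor}

\begin{proof}
For $u\in\Sub$, the function $(1-\frac1n)u+\frac1nv_*$ has margin $f_*/n$, so it is strict. It tends to $u$ locally uniformly for every $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence was shown in Theorem \ref{thm:aubry}. Let $w_\eps=\overline w_t$ with $Mt<\eps$. For every $\omega$ we have
\[
w\le w_\eps\le T_tw\le w+Mt.
\]
This gives (i) and, by \eqref{eq:fixed}, also (ii). Since $w_\eps$ has the continuous margin $(T_tw-w)/t$, it remains to check that a.s.\ $T_tw>w$ outside $\A$.

Fix $\omega$ in an event of probability one on which $w$ is a subsolution satisfying \eqref{eq:weak} and $H(\cdot,Dv_*)\le-f_*$ a.e. Let $x\notin\A$. Choose $r,\delta>0$ with $f_*\ge\delta$ on $B_r(x)$, and then $s\in(0,t]$ with $Rs<r$.

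Let $\gamma:[0,s]\to\R^N$ be a curve from some $y$ to $x$, of length at most $Rs$. Its action is at least $S(y,x)$. By Lemma \ref{lem:dom}(i), it is also at least $v_*(x)-v_*(y)+\delta s$. Hence $w(y)+\LL(\gamma)\ge w(x)+m(y)$, where
\[
m(y)=\max\big\{S(y,x)+w(y)-w(x),\ \ \delta s-2\kappa|x-y|\big\}.
\]
On the compact ball $\overline{B_{Rs}(x)}$, which misses $\A$, the first entry is positive for $y\ne x$ by \eqref{eq:weak}. The second is positive at $y=x$. So the continuous function $m$ has a positive minimum on this ball, and Lemma \ref{lem:T} gives $T_tw(x)\ge T_sw(x)>w(x)$.
\end{proof}

\section{Tonelli Hamiltonians}\label{sec:ton}

We write $\Delta_hu(x)=u(x+h)+u(x-h)-2u(x)$. A continuous function $u$ is \emph{$K$-semiconcave} if $u-K|x|^2/2$ is concave. Equivalently, $\Delta_hu\le K|h|^2$ on $\R^N$ for all $h$, or just for all small $h$. It is \emph{$K$-semiconvex} if $-u$ is $K$-semiconcave. A function with both properties is differentiable and has a $K$-Lipschitz gradient \cite[Corollary 3.3.8]{CS}.

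\subsection{Generalities}
As in \cite{DS16}, we now add the following conditions to (H1)--(H4):
\begin{itemize}
\item[(T1)] $H(\cdot,\cdot,\omega)$ is of class $C^2$ for every $\omega$;
\item[(T2)] for each $r>0$, $H_{pp}$ is uniformly positive definite on $\R^N\times B_r(0)\times\Omega$;
\item[(T3)] for each $r>0$, the first and second derivatives of $H$ in $(x,p)$ are bounded on $\R^N\times B_r(0)\times\Omega$.
\end{itemize}
We use the following classical facts from the calculus of variations \cite{BGH,CS,Fa}. For fixed $\omega$, the Lagrangian is $C^2$ and $L_q(x,\cdot)$ is the inverse of $H_p(x,\cdot)$. For Lipschitz $u$, the infimum in \eqref{eq:T} is attained. Every minimizer $\gamma$ is $C^2$, and its energy $H(\gamma,L_q(\gamma,\dot\gamma))$ is constant.

We need two bounds that are uniform in $x$ and $\omega$. The momentum $p=L_q(x,q)$ is the maximizer in the definition of $L$, so $\alpha(|p|)\le|p||q|+\beta(0)$. Thus bounded velocities have uniformly bounded momenta.

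First, let $w$ be a subsolution and $\gamma$ a minimizer for $T_tw(x)$. By Lemma \ref{lem:T}(ii), $|\dot\gamma|\le R$ at some time, which bounds the energy. Then (H3) bounds the momentum at all times, and (T3) gives
\begin{equation}\label{eq:speed}
|\dot\gamma|\le\rho\qquad\text{on }[0,t],
\end{equation}
with $\rho$ independent of $w$, $t$, $x$ and $\omega$.

Second, at corresponding points $(x,q)$ and $(x,p)$,
\[
L_{qq}=H_{pp}^{-1},\qquad L_{qx}=-H_{pp}^{-1}H_{px},\qquad
L_{xx}=H_{xp}H_{pp}^{-1}H_{px}-H_{xx}.
\]
So for $|q|\le\rho+1$ the Hessian of $L$ is uniformly bounded and $L_{qq}$ is uniformly positive definite. We apply Taylor's formula, and Young's inequality to the mixed term. This gives $\nu,\Lambda>0$, independent of $\omega$, such that
\begin{equation}\label{eq:second}
\begin{split}
\nu|e|^2-\Lambda|d|^2&\le L(x+d,q+e)+L(x-d,q-e)-2L(x,q)\\
&\le\Lambda\big(|d|^2+|e|^2\big)
\end{split}
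\end{equation}
for all $x,d\in\R^N$ and all $q,e$ with $|q\pm e|\le\rho+1$.

The positive semigroup is $T^+_tu=-\check T_t(-u)$, where $\check T_t$ is the semigroup of $\check H(x,p,\omega)=H(x,-p,\omega)$. This Hamiltonian satisfies our assumptions with the same constants. Its admissible subsolutions are the functions $-v$ with $v\in\Sub$, so it has the same margins and the same set $Z$. Consequently $T_t^+$ preserves $\Sub$, satisfies \eqref{eq:fixed}, and obeys $w-Mt\le T_t^+w\le w$ for $w\in\Sub$.

\subsection{Strict subsolutions of class $C^{1,1}$}

\begin{theorem}\label{thm:ton}
Assume (H1)--(H4) and (T1)--(T3). Let $w\in\Sub$ be strict, or just weakly strict, and let $\eps>0$. Then there is a strict $w_\eps\in\Sub$ that satisfies (i) and (ii) of Theorem \ref{thm:main} and
\begin{itemize}
\item[(iii)] $w_\eps(\cdot,\omega)\in C^{1,1}(\R^N)$ for every $\omega\in\Omega$.
\end{itemize}
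\end{theorem}

Together with Corollary \ref{cor:dense}, this gives at once:

\begin{cor}
Under the same assumptions, strict subsolutions of class $C^{1,1}$ exist and are dense in $\Sub$ for the Ky Fan metric.
\end{cor}

We need two lemmas, in which $\omega$ is fixed. The first is a quantitative form of Bernard's regularization result \cite{Be07}.

\begin{lemma}\label{lem:reg}
Let $w$ be a subsolution and $0<t\le1$.
\begin{itemize}
\item[(i)] $T_tw$ is $(2\Lambda/t)$-semiconcave and $T_t^+w$ is $(2\Lambda/t)$-semiconvex.
\item[(ii)] If $w$ is $K$-semiconvex, $K\ge0$, and $2t(K+\Lambda)\le\nu$, then $T_tw$ is $2(K+\Lambda)$-semiconvex.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be a minimizer for $T_tw(x)$ and let $|h|\le t$. Use the curves $\gamma(s)\pm sh/t$ as competitors for $T_tw(x\pm h)$. By \eqref{eq:speed} and \eqref{eq:second},
\[
\Delta_hT_tw(x)\le\Lambda(t+1/t)|h|^2\le(2\Lambda/t)|h|^2.
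\]
The claim for $T^+_t$ follows by passing to $\check H$.

(ii) Let $\gamma_\pm$ be minimizers for $T_tw(x\pm h)$, and put $d=(\gamma_+-\gamma_-)/2$. Since $d(t)=h$, the Cauchy--Schwarz inequality gives
\[
\max_{[0,t]}|d|^2\le2|h|^2+2t\int_0^t|\dot d|^2\dd s.
\]
Use the midpoint $(\gamma_++\gamma_-)/2$ as a competitor for $T_tw(x)$. By \eqref{eq:speed} and \eqref{eq:second},
\begin{align*}
\Delta_hT_tw(x)&\ge-K|d(0)|^2+\int_0^t\big(\nu|\dot d|^2-\Lambda|d|^2\big)\dd s\\
&\ge\big(\nu-2t(K+\Lambda)\big)\int_0^t|\dot d|^2\dd s-2(K+\Lambda)|h|^2.
\end{align*}
The coefficient of the last integral is nonnegative.
\end{proof}

\begin{lemma}\label{lem:local}
Let $w$ be a subsolution with $H(\cdot,Dw)\le-\delta<0$ a.e.\ in $B_{r+Rt}(x_0)$. Then $T_tw$ and $T_t^+w$ satisfy the same inequality a.e.\ in $B_r(x_0)$.
\end{lemma}

\begin{proof}
It suffices to treat $T_t$. Let $x\in B_r(x_0)$, and let $h>0$ satisfy $|x-x_0|+Rh<r$. A curve $\gamma:[0,t+h]\to\R^N$ that ends at $x$ and has length at most $R(t+h)$ stays in $B_{r+Rt}(x_0)$. Lemma \ref{lem:dom}(i), applied on $[0,h]$, gives
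\[
w(\gamma(0))+\LL(\gamma)\ge\delta h+w(\gamma(h))+\int_h^{t+h}L(\gamma,\dot\gamma)\dd s\ge\delta h+T_tw(x).
\]
So $T_hT_tw(x)\ge T_tw(x)+\delta h$ by Lemma \ref{lem:T}(ii), and Lemma \ref{lem:diff} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ton}]
By Theorem \ref{thm:main}, after halving $\eps$, we may assume that $w$ is strict. Fix a null set $E$ outside which $w(\cdot,\omega)$ is a subsolution.

Take $s_n\in(0,1]$ decreasing to $0$, with $Ms_1<\eps$. Choose $t_n\in(0,s_n]$ with $2t_n(2\Lambda/s_n+\Lambda)\le\nu$, and set
\[
v_n=T_{t_n}T^+_{s_n}w\in\Sub.
\]
Then $|v_n-w|\le Ms_1$ everywhere. By \eqref{eq:fixed} for both semigroups, $v_n=w$ on $\A$ a.s. By Lemma \ref{lem:reg}, for $\omega\notin E$ the function $v_n(\cdot,\omega)$ has a $K_n$-Lipschitz gradient, with $K_n$ independent of $\omega$.

Choose weights $a_n>0$ with $\sum a_n=1$ and $\sum a_nK_n<\infty$, and define
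\[
w_\eps=\sum_na_nv_n.
\]
This function belongs to $\Sub$ by \eqref{eq:convex}. It satisfies (i) and (ii), and it satisfies (iii) for $\omega\notin E$.

To see that it is strict, fix $\omega\notin E$ for which $w$ is strict, and let $x_0\notin\A$. There are $r,\delta>0$ with $H(\cdot,Dw)\le-\delta$ a.e.\ in $B_{3r}(x_0)$. Take $n$ with $Rs_n\le r$. Two applications of Lemma \ref{lem:local} give $H(\cdot,Dv_n)\le-\delta$ a.e.\ in $B_r(x_0)$. By \eqref{eq:convex},
\[
H(\cdot,Dw_\eps)\le-a_n\delta\qquad\text{a.e.\ in }B_r(x_0).
\]
Finitely many such balls cover any compact set disjoint from $\A$, so $w_\eps$ is strict.

Finally, for $\omega\in E$, redefine $w_\eps(\cdot,\omega)$ as the convolution of $w(\cdot,\omega)$ with a fixed mollifier supported in $B_{\eps/(\kappa+1)}(0)$. This function is $\kappa$-Lipschitz, of class $C^{1,1}$, and at uniform distance less than $\eps$ from $w(\cdot,\omega)$. Now (i) and (iii) hold for every $\omega$, and the almost sure properties are unaffected.
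\end{proof}

\end{document}
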